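\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}

\title{The Exact Order of Redundancy of Word-Based Codes
for a Bernoulli Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R^*(D)$ be the least redundancy of word-based (variable-to-variable)
codes with average delay at most $D$. We prove that $R^*(D)\lesssim D^{-3}$
for every Bernoulli source and every $D\geqslant1$. The best exponent
previously known for all sources was Khodak's $5/3$.

The exponent $3$ is optimal. For almost all sources
$R^*(D)\sim\frac{\ln n}{24}D^{-3}$, where $n$ is the size of the output
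alphabet, whatever the size of the input alphabet. The order $D^{-3}$ also
cannot be improved for any biased binary source with rational probabilities.
\end{abstract}

\section{Introduction}

Let a source emit independent letters from the alphabet $a_1,\ldots,a_m$
($m\geqslant2$) with positive probabilities $p_1,\ldots,p_m$. Put
$H=-\sum_i p_i\log_2p_i$ and $p_*=\max_ip_i$. An infinite sequence of letters
is called a message. We write $|A|$ and $p(A)$ for the length and the
probability of a word $A$. A word-based code consists of a finite set of
nonempty words $A_j$, such that every message begins with exactly one of them,
and of their images $\phi(A_j)$, which are words in an output alphabet of
$n\geqslant2$ letters. A message is cut into words $A_j$, and each of them is
replaced by its image. All codes are assumed decipherable: different finite
sequences of words $A_j$ give different outputs.

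The average delay, the maximum delay and the redundancy of a code are
\[
\bar N=\sum_jp(A_j)|A_j|,\qquad N=\max_j|A_j|,\qquad
R=\frac1{\bar N}\sum_jp(A_j)|\phi(A_j)|-\frac H{\log_2n}.
\]
By $R^*(D)$ we denote the infimum of $R$ over codes with
$\bar N\leqslant D$. The symbols $\lesssim$, $\asymp$ and $O$ hide positive
constants which, unless we say otherwise, may depend on the source and on $n$.
``Almost all'' refers to Lebesgue measure on $(p_1,\ldots,p_{m-1})$.

Shannon's block codes \cite{Shannon} have $R\leqslant\bar N^{-1}$.
G.~L.~Khodak \cite[Theorem 2]{Khodak} constructed, for every source and
infinitely many $T$, codes with
\begin{equation}
R\lesssim\bar N^{-1}T^{-2},\qquad\bar N\lesssim T^3,\qquad
N\lesssim T^3\ln T. \label{eq:khodak}
\end{equation}
He deduced that $R\lesssim\bar N^{-5/3}$ can be attained with
$N\lesssim\bar N\ln\bar N$, and sketched the lower bound
$R\gtrsim\bar N^{-9}\ln^{-8}\bar N$ for almost all sources. Y.~Bugeaud,
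M.~Drmota and W.~Szpankowski \cite{BDS} made the construction explicit and
gave the lower bound $R\gtrsim\bar N^{-2m-1-\epsilon}$ for almost all sources;
see also \cite[Chapter 6]{DS}.\footnote{An upper estimate for almost all
sources, with an exponent growing linearly in $m$, is also stated in
\cite{BDS}. For large $m$ an estimate of this kind is incompatible with
Corollary~\ref{cor:generic} below. We have not examined its proof. For
$m\geqslant4$ our lower bound needs nothing from metric number theory beyond
the Borel--Cantelli lemma.} N.~Merhav \cite{Merhav} records $5/3$ as the best
known exponent for an arbitrary source in 2026.

In this paper we show that $R^*(D)\lesssim D^{-3}$ for all sources and all
$D\geqslant1$ (Theorem~\ref{th:all}). In (\ref{eq:khodak}) we reduce the delays
to $\bar N\asymp T$ and $N\lesssim T^2\ln T$ (Theorem~\ref{th:delay}). For
almost all sources we prove that
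\[
R^*(D)\sim\frac{\ln n}{24}\,D^{-3}\qquad(D\to\infty),
\]
and that this is attained with $N\lesssim\bar N\ln\bar N$
(Theorem~\ref{th:exact} and Corollary~\ref{cor:generic}).

A statement about almost all sources says nothing about rational
probabilities, so we treat these separately. If all $p_i$ are rational and
$H/\log_2n$ is irrational, then $\limsup D^3R^*(D)>0$
(Theorem~\ref{th:rational}). Some restriction is necessary in the lower bounds,
since $R^*(D)=0$ for large $D$ when all $\log_np_i$ are rational. We do not
determine the best constant that serves all sources at once.

\section{Relation between redundancy and stopping times}

Put $\alpha_i=-\log_np_i$ and $S(A)=-\log_np(A)$. Let $S_t$ be the value of
$S$ on the first $t$ letters of the message; it is a random walk with steps
$\alpha_i$. We write $[x]$ and $\{x\}$ for the integer and fractional parts of
$x$, $\langle x\rangle$ for the number in $[-1/2,1/2)$ congruent to $x$
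modulo~$1$, and $\|x\|=|\langle x\rangle|$.

A \emph{scheme} is a prefix-free set $M$ of nonempty words, possibly infinite,
with total probability $1$ and finite average length, in which every word $A$
carries an integer label $l(A)\geqslant0$. The length $\tau$ of the word of $M$
that begins the message is a stopping time. We regard
$\varepsilon(A)=l(A)-S(A)$ as a random variable and put
\[
\bar N(M)=\E\tau,\qquad r(M)=\E\varepsilon,\qquad
K(M)=\sum_{A\in M}n^{-l(A)}=\E\,n^{-\varepsilon}.
\]
A scheme is \emph{admissible} if $K\leqslant1$. By the Kraft--McMillan theorem
\cite{McMillan}, the finite admissible schemes are exactly those that come from
codes, with $l(A)=|\phi(A)|$. Wald's identity gives
$\E S_\tau=\bar NH/\log_2n$, so that $R=r/\bar N$.

The first lemma is a form of \cite[Theorem 1]{Khodak}.

\begin{lemma}\label{lem:red}
For an admissible scheme and any $0<a\leqslant1$,
\[
\frac{\ln n}{2n^a}\,\E\min\left(\|S_\tau\|^2,a^2\right)\leqslant r\leqslant
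\frac{1-K}{\ln n}+\frac{\ln n}2\,\E\,\varepsilon^2n^{|\varepsilon|}.
\]
\end{lemma}

\begin{proof}
Let $\eta(y)=n^{-y}-1+y\ln n$. Then $r\ln n=1-K+\E\eta(\varepsilon)$. By
Taylor's formula $\eta(y)$ lies between $\frac12y^2n^{-|y|}\ln^2n$ and
$\frac12y^2n^{|y|}\ln^2n$. It remains to note that $\eta(y)$ grows as $y$ moves
away from $0$ in either direction, and that $|\varepsilon|\geqslant\|S_\tau\|$.
\end{proof}

\begin{lemma}\label{lem:cut}
For an admissible scheme $M$ and an integer $L\geqslant1$ there is a code with
$N\leqslant L$, $\bar N=\E\min(\tau,L)$ and $r\leqslant r(M)+\Prob(\tau>L)$.
\end{lemma}

\begin{proof}
Let $B$ be a word of length $L$ that is a proper prefix of some words $A\in M$,
and let $w$ be the sum of $n^{-l(A)}$ over these words. Replace them by $B$,
with the label $\lceil-\log_nw\rceil$. This does not increase $K$. By Jensen's
inequality
\[
\sum_A\frac{p(A)}{p(B)}\,\varepsilon(A)\geqslant-\log_n\frac w{p(B)}
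\geqslant\varepsilon(B)-1,
\]
so $r$ increases by at most $p(B)$. Do this for every such $B$.
\end{proof}

To \emph{attach} a scheme $M'$ at a word $A\in M$ means to replace $A$ by all
the words $AB$, $B\in M'$, with labels $l(A)+l(B)$. We call $w(A)=n^{-l(A)}$
the \emph{weight} of $A$. The attachment changes $K$, $\bar N$ and $r$,
respectively, by
\begin{equation}
w(A)\left(K(M')-1\right),\qquad p(A)\bar N(M'),\qquad p(A)\,r(M').
\label{eq:attach}
\end{equation}

\section{Estimates of return times to a short arc}

By Lemma~\ref{lem:red}, a good code must stop when $S_t$ is close to an
integer. Let $T\geqslant2$ be real and let $I=[0,1/T)$, regarded as an arc of
$\Real/\Z$. By $\tau_s(x)$ we denote the $s$-th moment $t\geqslant1$ at which
$x+S_t\in I$. Let $\Gamma$ be the subgroup of $\Real/\Z$ generated by
$\alpha_1,\ldots,\alpha_m$. The next lemma is the recurrence theorem of M.~Kac
\cite{Kac} in our setting. It involves no Diophantine properties of the
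$\alpha_i$.

\begin{lemma}\label{lem:kac}
Let $|\Gamma|\geqslant T$. Then $\sup_x\E\tau_s(x)<\infty$. If $x$ is uniform
on $I$ and independent of the message, then $\{x+S_{\tau_s(x)}\}$ is uniform on
$I$, and $\tau_s(x)$ has mean $sT$.
\end{lemma}

\begin{proof}
The values of $S$ modulo $1$ fill $\Gamma$ if $\Gamma$ is finite, and are dense
otherwise. Hence there is a word such that the values of $S$ on its nonempty
prefixes meet every half-open arc of length $1/T$. During each occurrence of
this word the walks $x+S_t$ and $x-S_t$ both visit $I$, whatever $x$ is. This
gives the first claim. It also shows that the first moments
$\tau'(y)\geqslant1$ and $\tau''(y)\geqslant0$ at which $y-S_t\in I$ are almost
surely finite.

Substitute $y=x+S_t$ and reverse the order of the first $t$ letters. For a
bounded measurable function $g$ on $\Real/\Z$ we get
\begin{align*}
\int_I\E\left[g(x+S_t);\,\tau_1(x)=t\right]dx
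 &=\int_Ig(y)\,\Prob(\tau'(y)=t)\,dy\qquad(t\geqslant1),\\
\int_I\Prob(\tau_1(x)>t)\,dx&=\int_0^1\Prob(\tau''(y)=t)\,dy\qquad(t\geqslant0).
\end{align*}
Summation over $t$ proves the lemma for $s=1$. The general case follows by the
strong Markov property.
\end{proof}

For a fixed starting point we use the standard Fourier solution of the Poisson
equation of the walk. Put $e(x)=\exp(2\pi ix)$ and
\[
\chi(h)=\sum_{j=1}^mp_j\,e(h\alpha_j)\qquad(h\in\Z).
\]
Let $\theta_j=\langle h\alpha_j\rangle$ and $\theta=\max_j|\theta_j|$. Since
$\operatorname{Im}\chi(h)=2\pi\sum_jp_j\theta_j+O(\theta^2)$, we have
\begin{equation}
1-\operatorname{Re}\chi(h)\asymp\theta^2,\qquad
|1-\chi(h)|\asymp\theta^2+\Bigl|\sum_jp_j\theta_j\Bigr|. \label{eq:chi}
\end{equation}

\begin{lemma}\label{lem:poisson}
Let some $\alpha_i$ be irrational, and let $f$ be a real continuous function on
$\Real/\Z$ for which the series
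\[
u(x)=\sum_{h\neq0}\hat f(h)\,\frac{\chi(h)}{1-\chi(h)}\,e(hx)
\]
converges absolutely. Then for any $x$ and any stopping time $\tau$ with finite
mean,
\[
\E\sum_{t=1}^\tau f(x+S_t)+\E u(x+S_\tau)=\hat f(0)\,\E\tau+u(x).
\]
\end{lemma}

\begin{proof}
Comparison of Fourier coefficients gives $\E(f+u)(x+S_1)=\hat f(0)+u(x)$. Thus
$u(x+S_k)+\sum_{t=1}^k(f(x+S_t)-\hat f(0))$ is a martingale with bounded
increments, and the optional stopping theorem applies.
\end{proof}

We recall \cite[Chapter I]{Cassels} that if $q$ is the denominator of a
convergent of an irrational number $\beta$, then
\begin{equation}
\|h\beta\|\geqslant\frac1{2q}\qquad(0<h<q). \label{eq:conv}
\end{equation}
By (\ref{eq:conv}) the points $\langle h\beta\rangle$, $0\leqslant h<q$, are at
least $1/(2q)$ apart. So, for any nonincreasing function $\psi\geqslant0$,
\begin{equation}
\sum_{0<h<q}\|h\beta\|^{-2}\lesssim q^2,\qquad
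\sum_{0<h<q}\psi(\|h\beta\|)\leqslant4q\int_0^\infty\psi(y)\,dy.
\label{eq:spaced}
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\alpha_i$ be irrational, let $q\geqslant4$ be the denominator of one of its
convergents, and let $T=q/2$. There is a constant $c>0$, depending only on the
source, such that $\E\exp(c\,\tau_s(x)/T^2)\leqslant2$ for all $x$ and all
$s\leqslant T$.
\end{lemma}

\begin{proof}
Selberg's minorant \cite[Chapter 1]{Montgomery} is a trigonometric polynomial
$f\leqslant\mathbf 1_I$ of degree less than $q$ with $\hat f(0)=|I|-1/q=1/q$.
Consequently $|\hat f(h)|\leqslant3/q$. From (\ref{eq:chi}) and
(\ref{eq:spaced}) we get $\sup|u|\lesssim q$, and Lemma~\ref{lem:poisson} gives
\[
\E\tau_s(x)\leqslant q\,(s+2\sup|u|)\lesssim T^2 .
\]
Hence there is an integer $L\lesssim T^2$ such that, from any starting point,
the walk visits $I$ at least $s$ times in $L$ steps with probability at least
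$1/2$. Therefore $\Prob(\tau_s(x)>jL)\leqslant2^{-j}$ for all $j$.
\end{proof}

\section{Construction of the code}

Lemma~\ref{lem:kac} provides a family of schemes whose Kraft sum and delay are
correct on average. We have to turn this family into a single scheme. As in
\cite{Khodak}, we adjust the Kraft sum one word at a time. Our words may have
large probabilities, so we also subdivide them repeatedly, somewhat as in the
interval algorithm of Han and Hoshi \cite{HanHoshi}.

In Lemmas \ref{lem:balance} and \ref{lem:scheme}(a) all constants, including
the threshold $T_0$, depend only on $n$ and $p_*$.

\begin{lemma}\label{lem:balance}
Let $T\geqslant T_0$ and $0\leqslant\lambda\leqslant1$. Let $M'$, $M''$ be
schemes with $|\varepsilon|\leqslant1/T$, whose Kraft sums and average delays
satisfy
\[
\lambda K'+(1-\lambda)K''=1,\qquad\lambda\bar N'+(1-\lambda)\bar N''=D_0.
\]
Then there are two admissible schemes with $r\lesssim T^{-2}$, the first with
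$\bar N\lesssim D_0$ and the second with $\bar N\gtrsim D_0$. Their sets of
words are obtained by attaching copies of $M'$ and $M''$, and every word
consists of $O(\ln T)$ blocks taken from these copies.
\end{lemma}

\begin{proof}
We may assume that $\lambda\geqslant1/2$. Put
$\vartheta=(1-\lambda)/\lambda\in[0,1]$, so that $K'-1=-\vartheta(K''-1)$. Let
$k$ be the least integer with $p_*^k\leqslant T^{-2}$, and choose $T_0$ so that
$n^{(4k+1)/T}\leqslant3/2$ for $T\geqslant T_0$. No word below has more than
$4k+1$ blocks, so
\begin{equation}
\tfrac23\,p(A)\leqslant w(A)\leqslant\tfrac32\,p(A). \label{eq:wp}
\end{equation}

Start from the empty word $B_0$ with label $0$. At any moment let $W'$ and
$W''$ be the total weights of the words at which $M'$ and $M''$, respectively,
have been attached. Put $g=\vartheta W'-W''$. By (\ref{eq:attach}) the current
Kraft sum is
\begin{equation}
K=1-g\,(K''-1). \label{eq:g}
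\end{equation}

We carry out stages $j=0,\ldots,k-1$. Stage $j$ begins with a current word
$B_j$ such that $0\leqslant g<w(B_j)$. Attach $M'$ at $B_j$; now
$0\leqslant g<2w(B_j)$. By a \emph{round} we mean listing the current words
that begin with $B_j$ and attaching $M''$ at each of them in turn. Every such
attachment lowers $g$ by the weight of the word. Each of the first three
rounds, if completed, would lower $g$ by at least
$n^{-3/T}w(B_j)\geqslant\frac23w(B_j)$. So within three rounds there is a first
attachment that would make $g$ negative. We stop just before it, and call the
word in question $B_{j+1}$. Then $0\leqslant g<w(B_{j+1})$.

Since $B_{j+1}$ is a proper extension of $B_j$, we have
$p(B_j)\leqslant p_*^j$. A word that does not begin with $B_j$ has at most $4j$
blocks. Hence the number $\nu$ of blocks satisfies $\E\nu^2\lesssim1$, and
$1\leqslant W'=\sum_{j<k}w(B_j)\lesssim1$.

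For the first scheme we stop here, with $W''\leqslant\vartheta W'$. For the
second we also attach $M''$ at $B_k$, so that $W''\geqslant\vartheta W'$. By
(\ref{eq:attach}) and (\ref{eq:wp}), $\bar N\asymp W'\bar N'+W''\bar N''$. As
$\bar N'+\vartheta\bar N''=D_0/\lambda$, both estimates of $\bar N$ follow.

In both cases $|g|\leqslant w(B_k)$, so $|K-1|\leqslant\frac13w(B_k)$ by
(\ref{eq:g}). Finally, increase by $1$ the labels of all words beginning with
$B_k$. This lowers $K$ by an amount between $\frac13w(B_k)$ and
$\frac32w(B_k)$. Now $0\leqslant1-K\lesssim T^{-2}$. Outside an event of
probability $p(B_k)\leqslant T^{-2}$ we have $|\varepsilon|\leqslant\nu/T$, and
always $|\varepsilon|\leqslant2$. Lemma~\ref{lem:red} gives
$r\lesssim T^{-2}$.
\end{proof}

\begin{lemma}\label{lem:scheme}
(a) If $T_0\leqslant T\leqslant|\Gamma|$ and $s\geqslant1$ is an integer, then
there is an admissible scheme with $r\lesssim T^{-2}$ and $\bar N\asymp sT$.

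(b) If, in addition, $T$ and $s$ are as in Lemma~\ref{lem:tail}, then this
scheme satisfies $\E\exp(c\,\tau/T^2)\leqslant T^{O(1)}$.
\end{lemma}

\begin{proof}
(a) For $x\in I$ let $M_x$ be the scheme that stops at $\tau=\tau_s(x)$, with
the label $[x+S_\tau]$. Its error is $\varepsilon=x-y$, where
$y=\{x+S_\tau\}\in I$. Thus $|\varepsilon|\leqslant1/T$, and by
Lemma~\ref{lem:kac}
\[
\int_In^xK(M_x)\,dx=\int_I\E\,n^y\,dx=\int_In^y\,dy .
\]
Choose $x\in I$ with density proportional to $n^x$. Then the point
$(K(M_x),\bar N(M_x))$ has mean $(1,D_1)$, where $D_1\asymp sT$, again by
Lemma~\ref{lem:kac}.

By Carath\'eodory's theorem, $(1,D_1)$ lies in a triangle, possibly degenerate,
whose vertices are points of this form. The line $K=1$ meets the sides of this
triangle at a point with ordinate at most $D_1$ and at a point with ordinate at
least $D_1$. Apply Lemma~\ref{lem:balance} at each of these two points. We get
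admissible schemes $M^{(1)}$ and $M^{(2)}$ with $r\lesssim T^{-2}$ and
\[
\bar N(M^{(1)})\lesssim sT,\qquad\bar N(M^{(2)})\geqslant c_1sT,
\]
where $c_1>0$ is a constant.

Put $\rho=c_1sT/\bar N(M^{(2)})\leqslant1$. Let $A$ be a most probable word of
$M^{(1)}$, and let $j\geqslant1$ be the least integer with
$p(A)^j\leqslant\rho$. Starting from $M^{(1)}$, attach $M^{(1)}$ successively
at $A,A^2,\ldots,A^{j-1}$. The words $A^{j-1}B$, $B\in M^{(1)}$, have total
probability at least $\rho$, and each has probability at most $\rho$. So some
set of them has probability between $\rho/2$ and $\rho$. Attach $M^{(2)}$ at
the words of this set. By (\ref{eq:attach}) the resulting scheme is admissible,
and
\[
r\leqslant\frac{r(M^{(1)})}{1-p_*}+r(M^{(2)}),\qquad
\frac{c_1sT}2\leqslant\bar N\leqslant\frac{\bar N(M^{(1)})}{1-p_*}+c_1sT .
\]

(b) The words of $M^{(1)}$ and $M^{(2)}$ consist of $O(\ln T)$ blocks from the
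schemes $M_x$. By Lemma~\ref{lem:tail}, $\bar N(M^{(2)})\lesssim T^2\ln T$, so
$\rho\gtrsim T^{-2}$. As $p(A^{j-1})\geqslant\rho$, the word $A^{j-1}$ has
$O(\ln T)$ letters. Thus every word of the final scheme has $O(\ln T)$ blocks.
The scheme $M_x$ from which a block is taken is determined by the preceding
blocks. Applying Lemma~\ref{lem:tail} to each block in turn, we get
$\E\exp(c\,\tau/T^2)\leqslant2^{O(\ln T)}$.
\end{proof}

\begin{theorem}\label{th:all}
For every Bernoulli source and every $D\geqslant1$,
\[
R^*(D)\leqslant C\,D^{-3},
\]
where $C$ depends only on $n$ and $p_*$.
\end{theorem}

\begin{proof}
Choose $C_1\geqslant1$ so that $\bar N\leqslant C_1T$ in
Lemma~\ref{lem:scheme}(a) with $s=1$, and put $T=D/C_1$. If $T<T_0$, then $D$
is bounded, and the Shannon code on single letters, with $R\leqslant1$,
suffices. If $T_0\leqslant T\leqslant|\Gamma|$, apply Lemma~\ref{lem:scheme}(a)
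and then Lemma~\ref{lem:cut} with $L\to\infty$.

If $|\Gamma|<T$, then $S_t$ modulo $1$ is an irreducible Markov chain on
$\Gamma$ with uniform stationary distribution. Stop at its first return to $0$,
and put $l(A)=S(A)$. This scheme has $\bar N=|\Gamma|<D$, $K=1$ and $r=0$. By
Lemma~\ref{lem:cut}, $R^*(D)=0$.
\end{proof}

\begin{theorem}\label{th:delay}
For every Bernoulli source there are arbitrarily large $T$ such that, for each
integer $1\leqslant s\leqslant T$, there is a code with
\[
R\lesssim\bar N^{-1}T^{-2},\qquad\bar N\asymp sT,\qquad N\lesssim T^2\ln T .
\]
\end{theorem}

\begin{proof}
a) Let some $\alpha_i$ be irrational. Take the scheme of
Lemma~\ref{lem:scheme}(b) and $L=[CT^2\ln T]$ with a large constant $C$. Then
$\Prob(\tau>L)\leqslant T^{-2}$ and $\E\max(\tau-L,0)\leqslant1$, and
Lemma~\ref{lem:cut} gives the code.

b) Let all $\alpha_i$ be rational. Stop at the first $t\geqslant sT$ with
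$S_t\in\Z$, and put $l(A)=S(A)$. Then $K=1$, $r=0$, and $\tau-sT$ has an
exponential tail, uniformly in $s$ and $T$. Apply Lemma~\ref{lem:cut} with
$L=[sT+C\ln T]$.
\end{proof}

Taking $s=1$ and $s=[T]$ we obtain the following.

\begin{corollary}\label{cor:delay}
For every source, each of the following pairs of estimates is attained by codes
with arbitrarily large $\bar N$:
\[
R\lesssim\bar N^{-3},\quad N\lesssim\bar N^2\ln\bar N;\qquad\qquad
R\lesssim\bar N^{-2},\quad N\lesssim\bar N\ln\bar N .
\]
\end{corollary}

\begin{remark}
The exponent $2$ in the second pair cannot be increased for all sources if, as
is conjectured, $\|k\log_23\|\gtrsim k^{-\mu}$ for every $\mu>1$. Indeed, let
$n=2$, and let the probabilities be $3/8$, $1/4$, and nine times $1/24$. Then
$S_t\equiv Z_t\log_23$ modulo $1$, where $Z_t$ is a symmetric walk with steps
$0,\pm1$. For any code $\E Z_\tau^2=\frac34\bar N$ and
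$\E Z_\tau^4\leqslant\E Z_N^4\leqslant3N^2$. By Lemma~\ref{lem:red} and
H\"older's inequality,
\[
r\gtrsim\E\left[|Z_\tau|^{-2\mu};Z_\tau\neq0\right]
\geqslant(\E Z_\tau^2)^{\mu+2}(\E Z_\tau^4)^{-\mu-1},
\]
so that $R\gtrsim(\bar N/N^2)^{\mu+1}$.
\end{remark}

\section{Asymptotics of the redundancy for almost all sources}

\begin{condition}
There are $c>0$ and $0<\sigma<1$ such that $|1-\chi(h)|\geqslant ch^{-\sigma}$
for all integers $h\geqslant1$.
\end{condition}

This condition implies that some $\alpha_i$ is irrational. We also put
\[
G=\sum_{t\geqslant0}\Prob(S_t\in\Z).
\]
Thus $G=1$ unless the probability of some nonempty word is an integer power
of~$n$.

\begin{lemma}\label{lem:generic}
For every $m\geqslant2$, almost all sources satisfy Condition 1 and have $G=1$.
\end{lemma}

\begin{proof}
The probability of a nonempty word is a nonconstant polynomial in
$p_1,\ldots,p_{m-1}$. So for almost all sources $G=1$ and $\alpha_1$ is
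irrational; in particular $\chi(h)\neq1$ for $h\neq0$. We verify Condition 1
with $\sigma=4/5$.

a) Let $m\geqslant4$. The differences $\alpha_i-\alpha_m$, $i<m$, map the open
simplex diffeomorphically onto $\Real^{m-1}$. As $\sum h^{-6/5}<\infty$, the
Borel--Cantelli lemma gives
$\max_{i\leqslant3}\|h(\alpha_i-\alpha_m)\|\gtrsim h^{-2/5}$ almost everywhere.
Hence $\max_i\|h\alpha_i\|\gtrsim h^{-2/5}$, and (\ref{eq:chi}) applies.

b) Let $m=3$. Kleinbock and Margulis \cite[Theorem A]{KM} proved that if
$1,f_1,\ldots,f_k$ are linearly independent real analytic functions on a
domain, then at almost every point
$\max_i\|hf_i\|\gtrsim h^{-1/k-\epsilon}$ for each $\epsilon>0$. With
$f_i=\alpha_i$ we again get $\max_i\|h\alpha_i\|\gtrsim h^{-2/5}$.

c) Let $m=2$. Then $\alpha_2=v(\alpha_1)$, where $v(x)=-\log_n(1-n^{-x})$. This
function is smooth for $x>0$, with $v''>0$ and $v'(\alpha_1)=-p_1/p_2$. We use
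the estimate of Vaughan and Velani \cite{VV}; see \cite[Theorem 3]{Huang}. For
a smooth function $v$ with $v''\neq0$ on a compact interval $J$, any
$\epsilon>0$ and $0<\delta\leqslant1/2$, it states that
\begin{equation}
\#\{(b,h)\in\Z^2:\ 1\leqslant h\leqslant Q,\ b/h\in J,\ \|hv(b/h)\|<\delta\}
\lesssim\delta Q^2+Q^{1+\epsilon}, \label{eq:vv}
\end{equation}
with a constant depending on $v$, $J$ and $\epsilon$.

Restrict $\alpha_1$ to a compact interval in the interior of
$J\subset(0,\infty)$; the constants in (\ref{eq:chi}) are then uniform. Put
$\delta=Q^{-4/5}$, and suppose that $|1-\chi(h)|\leqslant\delta$ for some
$Q\leqslant h<2Q$. Write $h\alpha_i=b_i+\theta_i$. By (\ref{eq:chi}),
$|\theta_1|\lesssim\sqrt\delta$ and $|p_1\theta_1+p_2\theta_2|\lesssim\delta$.
By Taylor's formula,
\[
hv(b_1/h)=h\alpha_2+\frac{p_1}{p_2}\,\theta_1+O(\theta_1^2)=b_2+O(\delta).
\]
By (\ref{eq:vv}) there are $O(\delta Q^2)$ such pairs $(b_1,h)$. Each confines
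$\alpha_1$ to an interval of length $O(\sqrt\delta/Q)$. So the exceptional
values of $\alpha_1$ have measure $O(\delta^{3/2}Q)=O(Q^{-1/5})$. Sum over
$Q=2^j$ and apply the Borel--Cantelli lemma.
\end{proof}

Put $X_t=T\langle S_t\rangle$. By a \emph{test function} we mean a continuous,
nonnegative, piecewise polynomial function on $\Real$ with compact support and
finitely many pieces.

\begin{lemma}\label{lem:key}
Let Condition 1 hold. Then $G<\infty$. For every test function $F$, as
$T\to\infty$,
\begin{equation}
\E\sum_{t=1}^{\tau-1}F(X_t)+G\,\E F(X_\tau)\leqslant
\frac{\E\tau}T\int F+(G-1)F(0)+o(1), \label{eq:key}
\end{equation}
uniformly over stopping times $\tau\geqslant1$ with finite mean. For those with
$|X_\tau|\leqslant1$ almost surely, (\ref{eq:key}) holds with equality, again
uniformly. Moreover, the function $u$ of Lemma~\ref{lem:poisson} for
$f(x)=F(T\langle x\rangle)$ is bounded uniformly in $x$ and in large $T$.
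\end{lemma}

\begin{proof}
Suppose that $|1-\chi(h)|\leqslant\delta$ and $|1-\chi(h')|\leqslant\delta$.
Put $U=e(hS_1)$ and $V=e(-h'S_1)$. Then $\E|1-U|^2\leqslant2\delta$ and
$\E|1-V|^2\leqslant2\delta$, and the identity
\[
1-UV=(1-U)+(1-V)-(1-U)(1-V)
\]
gives $|1-\chi(h-h')|\leqslant4\delta$. By Condition 1, the integers $h$ with
$|1-\chi(h)|\leqslant\delta$ are therefore at least $(c/4\delta)^{1/\sigma}$
apart. Since $0$ is one of them, at most $Q(4\delta/c)^{1/\sigma}$ of them lie
in $[1,Q]$. Fix $1<\gamma<\min(2,1/\sigma)$. Summing over dyadic $\delta$, we
obtain
\[
\sum_{1\leqslant h\leqslant Q}|1-\chi(h)|^{-\gamma}\lesssim Q .
\]

From now on the constants may depend on $F$. For large $T$ we have
$\hat f(0)=T^{-1}\int F$ and $|\hat f(h)|\lesssim T^{-1}\min(1,T^2/h^2)$. Hence
\[
\sum_{h\neq0}|\hat f(h)|\,|1-\chi(h)|^{-\gamma}\lesssim1 .
\]
For $\chi=\chi(h)$ and any $k\geqslant1$,
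\[
\frac\chi{1-\chi}=\sum_{t=1}^k\Bigl(1-\frac tk\Bigr)\chi^t
+\frac{\chi+\cdots+\chi^k}{k\,(1-\chi)} .
\]
Since $|\chi+\cdots+\chi^k|\leqslant\min(k,2/|1-\chi|)$, the last term has
modulus at most $(2/k)^{\gamma-1}|1-\chi|^{-\gamma}$. So, uniformly in $x$, $k$
and $T$,
\begin{equation}
u(x)=\sum_{t=1}^k\Bigl(1-\frac tk\Bigr)\left(\E f(x+S_t)-\hat f(0)\right)
+O(k^{1-\gamma}). \label{eq:u}
\end{equation}
With $k=1$ this shows that $u$ is bounded.

We always have $\E f(x+S_t)\geqslant\Prob(S_t\in\Z)f(x)$. The variables
$S_1,\ldots,S_k$ take finitely many values, so this is an equality for
$t\leqslant k$ and $\|x\|\leqslant1/T$, once $T$ is large in terms of $k$ and
$F$. Now let first $T\to\infty$ and then $k\to\infty$ in (\ref{eq:u}). Taking
$x=0$ and $F(0)>0$, we see that $G<\infty$. For any $F$ we then get, uniformly
in $x$,
\[
u(x)\geqslant(G-1)f(x)-o(1),
\]
and $u(x)=(G-1)f(x)+o(1)$ if $\|x\|\leqslant1/T$. It remains to substitute this
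in Lemma~\ref{lem:poisson} with $x=0$.
\end{proof}

\begin{theorem}\label{th:exact}
If the source satisfies Condition 1, then
\[
R^*(D)\sim\frac{\ln n}{24\,G}\,D^{-3}\qquad(D\to\infty).
\]
This asymptotic value is attained by codes with $\bar N\sim D$ and
$N\lesssim D\ln D$.
\end{theorem}

\begin{proof}
Let $F_0(x)=\max(\frac14-x^2,0)$. Then $F_0(0)=\frac14$ and
$\int F_0=\frac16$.

a) \emph{Lower bound.} Take any code with $\bar N\leqslant D$, and put $T=D$.
By (\ref{eq:key}), $G\,\E F_0(X_\tau)\leqslant\frac16+\frac14(G-1)+o(1)$.
Therefore
\[
\E\min\left(X_\tau^2,\tfrac14\right)=\tfrac14-\E F_0(X_\tau)
\geqslant\frac1{12G}-o(1).
\]
Lemma~\ref{lem:red} with $a=1/(2D)$ gives
$r\geqslant(\frac{\ln n}{24G}-o(1))D^{-2}$, and $R\geqslant r/D$.

b) \emph{Entrance into an interval.} Fix $J=[-a,b]$ with
$\frac12\leqslant a,b\leqslant1$. Let $\tau_J$ be the first $t\geqslant1$ with
$X_t\in J$. It has finite mean by Lemma~\ref{lem:kac}. Let $F\leqslant1$ be a
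test function with $F(0)=1$. If $F$ vanishes outside $J$, then equality in
(\ref{eq:key}) gives $T^{-1}\E\tau_J\int F\leqslant1+o(1)$. If $F=1$ on $J$,
then (\ref{eq:key}) gives $T^{-1}\E\tau_J\int F\geqslant1-o(1)$. Hence
$\E\tau_J\sim T/|J|$.

For any test function vanishing outside $J$, equality in (\ref{eq:key}) now
yields
\[
\E F(X_{\tau_J})\to\frac1{G|J|}\int F+\Bigl(1-\frac1G\Bigr)F(0).
\]
The right side is the integral of $F$ against a probability measure carried by
the interior of $J$. So $X_{\tau_J}$ converges in distribution to this measure.
We have shown that
\begin{equation}
\E\tau_J\sim\frac T{a+b},\qquad\E X_{\tau_J}\to\frac{b-a}{2G}.
\label{eq:entrance}
\end{equation}

c) \emph{Upper bound.} Fix $0<\omega<1/4$, and put
\[
J_0=[-\tfrac12,\tfrac12],\quad J_+=[-\tfrac12,\tfrac12+\omega],\quad
J_-=[-\tfrac12-\omega,\tfrac12],\quad J_1=J_+\cup J_- .
\]
Write $X(A)=T\langle S(A)\rangle$. Call a word \emph{optional} if
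$X(A)\in J_1\setminus J_0$ and $|A|>\sqrt T$. For a set $U$ of optional words,
let $M(U)$ be the scheme that stops at the first nonempty prefix $A$ with
$X(A)\in J_0$ or $A\in U$. Its label is the integer nearest to $S(A)$. Then
$\varepsilon=-X_\tau/T$, $\tau_{J_1}\leqslant\tau\leqslant\tau_{J_0}$, and
\[
K(M(U))=1+T^{-1}\ln n\cdot\E X_\tau+O(T^{-2}).
\]

Let $U_+$ and $U_-$ consist of the optional words with $X(A)>0$ and $X(A)<0$,
respectively. Apply (\ref{eq:key}) to the constant time $[\sqrt T]$ and to a
test function that vanishes at $0$ and equals $1$ on $J_1\setminus J_0$. It
shows that with probability $1-o(1)$ there is no $t\leqslant\sqrt T$ with
$X_t\in J_1\setminus J_0$. On this event $M(U_\pm)$ stops at $\tau_{J_\pm}$. By
(\ref{eq:entrance}), for large $T$,
\[
K(M(U_-))<1<K(M(U_+)).
\]

Following the idea of \cite[Theorem 2]{Khodak}, pass from $U_-$ to $U_+$ by
changing the membership of one optional word at a time, in order of length.
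Each step changes $K$ by at most $np_*^{\sqrt T}$. The Kraft sums converge to
$K(M(U_+))$, because $\tau_{J_0}$ is almost surely finite. So for some
intermediate set $U$,
\[
0\leqslant1-K(M(U))\leqslant np_*^{\sqrt T}=o(T^{-2}).
\]

For this scheme (\ref{eq:entrance}) gives
$1-2\omega-o(1)\leqslant\bar N/T\leqslant1+o(1)$. We have $F_0(X_t)=0$ for
$1\leqslant t<\tau$, and $x^2\leqslant\frac14-F_0(x)+2\omega$ on $J_1$. So
equality in (\ref{eq:key}) gives
\[
\E X_\tau^2\leqslant\frac1{4G}-\frac{\bar N}{6GT}+2\omega+o(1)
\leqslant\frac1{12G}+3\omega+o(1).
\]
By Lemma~\ref{lem:red},
$r\leqslant\frac12(\frac1{12G}+3\omega+o(1))\,T^{-2}\ln n$.

It remains to bound the maximum delay. Apply Lemma~\ref{lem:poisson} to
$f(x)=F_0(T\langle x\rangle)$. As $u$ is bounded, the walk enters the arc
$J_0/T$ in mean time $O(T)$ from every starting point. Hence
$\Prob(\tau_{J_0}>jL_0)\leqslant2^{-j}$ for all $j$ and some $L_0\lesssim T$.
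So there is $L\lesssim T\ln T$, independent of $\omega$, for which
Lemma~\ref{lem:cut} increases $r$ by at most $T^{-3}$ and decreases $\bar N$ by
at most $1$. Put $T=(1-\omega)D$, so that $\bar N\leqslant D$ for large $D$.
Letting $\omega\to0$ sufficiently slowly as $D\to\infty$ completes the proof.
\end{proof}

Theorem~\ref{th:exact} and Lemma~\ref{lem:generic} give the following.

\begin{corollary}\label{cor:generic}
For any $m,n\geqslant2$ and almost all Bernoulli sources,
\[
\lim_{D\to\infty}D^3R^*(D)=\frac{\ln n}{24}.
\]
\end{corollary}

\section{Lower bounds for sources with rational probabilities}

For rational $p_i$ we are not able to verify Condition 1. Instead we use the
continued fraction of the entropy, through the following lemma.

\begin{lemma}\label{lem:sum}
Let $\beta$ and $q$ satisfy (\ref{eq:conv}). Then for every real $\alpha$, with
an absolute constant,
\[
\sum_{0<h<q}\frac{\|h\alpha\|^2}{\|h\alpha\|^4+\|h\beta\|^2}\lesssim q .
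\]
\end{lemma}

\begin{proof}
Put $x_h=\langle h\alpha\rangle$, $y_h=\langle h\beta\rangle$ and
$\delta_h=\max(x_h^2,|y_h|)\leqslant1$. The numbers $y_h$ are distinct and
nonzero, and the $h$-th term of the sum is at most $1/\delta_h$.

We use a standard fact, for $k=2,3$. If a symmetric convex body
$B\subset\Real^k$ contains $k$ independent vectors of a lattice with
determinant $\Delta$, then it contains $O(\operatorname{vol}B/\Delta)$ lattice
points. Indeed, the parallelepiped spanned by these vectors contains a
fundamental domain, whose translates by the lattice points of $B$ are disjoint
and lie in $(k+1)B$.

a) \emph{For any real $\kappa$, the terms with
$\frac12|\kappa y_h|\leqslant|x_h|\leqslant2|\kappa y_h|$ contribute $O(q)$.}
This follows from (\ref{eq:spaced}) with
$\psi(y)=4\kappa^2/(1+\kappa^4y^2/16)$. In particular, it covers the terms for
which $(x_h,y_h)$ lies on a given line through the origin.

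b) \emph{The terms for which $\delta_h\leqslant Y^2$ and $(x_h,y_h)$ lies in a
given planar lattice with determinant $\Delta$ contribute $O(q+Y/\Delta)$.}
Among these terms, let $\delta^*$ be the least $\delta$ for which the points
with $\delta_h\leqslant\delta$ span the plane ($\delta^*=\infty$ if there is
none). The points with $\delta_h<\delta^*$ lie on a line through the origin,
and a) applies. For $\delta\geqslant\delta^*$ there are
$O(\delta^{3/2}/\Delta)$ points with $\delta_h\leqslant\delta$. So those with
$\delta/2<\delta_h\leqslant\delta$ contribute $O(\delta^{1/2}/\Delta)$. Sum
over $\delta=2^{-j}Y^2\geqslant\delta^*$, $j\geqslant0$.

c) The points $(h,x_h,y_h)$ lie in a lattice in $\Real^3$ with determinant $1$.
The box $|h|\leqslant q$, $x^2\leqslant\delta$, $|y|\leqslant\delta$ has volume
$8q\delta^{3/2}$. By the argument of b), after discarding terms with total
$O(q)$ we may assume that all the points lie in one plane through the origin.
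Let $\Lambda=\{(h,y):h\in\Z,\ y-h\beta\in\Z\}$; this lattice also has
determinant~$1$.

Suppose that the plane contains the $x$-axis. Then all $(h,y_h)$ are integer
multiples of one vector $(h',y')\in\Lambda$ with $0<h'<q$. The points
$(x_h,y_h)$ lie in the lattice generated by $(1,0)$ and $(h'\alpha,y')$. Its
determinant is $|y'|\geqslant1/(2q)$, and we apply b) with $Y=1$.

Otherwise the plane has an equation $x=\kappa y+\kappa'h$. By a) we may assume
that $Y=|\kappa'|q>0$. The terms with $|\kappa y_h|\geqslant2Y$ are covered by
a). For the others $|x_h|\leqslant3Y$. The points $(x_h,y_h)$ lie in a linear
image of $\Lambda$ with determinant $|\kappa'|=Y/q$. So, by b), the remaining
terms with $|y_h|\leqslant9Y^2$ contribute $O(q)$. A remaining term with
$|y_h|>9Y^2$ is at most $18Y^2/(81Y^4+y_h^2)$, and by (\ref{eq:spaced}) these
terms also contribute $O(q)$.
\end{proof}

\begin{theorem}\label{th:rational}
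If all $p_i$ are rational and $H/\log_2n$ is irrational, then
\[
0<\limsup_{D\to\infty}D^3R^*(D)<\infty .
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:all}. Write $p_i=b_i/b$ with integers $b_i$
and $b$. The number $\beta=\sum_ib_i\alpha_i=bH/\log_2n$ is irrational. Let $q$
be a large denominator of one of its convergents, and put $z=1-1/q$.

We first bound the number of visits of the walk to a short arc, by the Fourier
method of Chung and Fuchs \cite{ChungFuchs}. In the notation of (\ref{eq:chi}),
$\|h\beta\|\leqslant b\,|\sum_ip_i\theta_i|$. Also
$|1-z\chi(h)|\geqslant z|1-\chi(h)|$. Hence, for $0<|h|<q$,
\[
\operatorname{Re}\frac1{1-z\chi(h)}
\lesssim\frac{q^{-1}+\theta^2}{\theta^4+\|h\beta\|^2}
\leqslant\frac1{q\|h\beta\|^2}
+\sum_{i=1}^m\frac{\|h\alpha_i\|^2}{\|h\alpha_i\|^4+\|h\beta\|^2}.
\]
By (\ref{eq:spaced}) and Lemma~\ref{lem:sum}, the sum of the right side over
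these $h$ is $O(q)$. The Fej\'er kernel $f(x)=(\sin\pi qx/(q\sin\pi x))^2$ is
nonnegative, and is at least $4/\pi^2$ for $\|x\|\leqslant1/(2q)$. It satisfies
\[
\sum_{t\geqslant0}z^t\,\E f(S_t)=\frac1q\sum_{|h|<q}
\Bigl(1-\frac{|h|}q\Bigr)\operatorname{Re}\frac1{1-z\chi(h)}\lesssim1 .
\]
Since $z^t\geqslant1/4$ for $t\leqslant q$, there is an integer $k\geqslant1$,
independent of $q$, such that
\begin{equation}
\sum_{t=1}^q\Prob\Bigl(\|S_t\|\leqslant\frac1{2q}\Bigr)\leqslant\frac k2.
\label{eq:green}
\end{equation}

Let $\rho$ be the probability that $\|S_t\|\leqslant1/(2kq)$ for some
$1\leqslant t\leqslant q/k$. Restart the walk at the first such moment, and
repeat. With probability $\rho^k$ we succeed $k$ times in a row, and then there
are $k$ moments $1\leqslant t\leqslant q$ with $\|S_t\|\leqslant1/(2q)$. By
(\ref{eq:green}), $\rho^k\leqslant1/2$. So $\rho\leqslant1-2c_2$, where $c_2>0$
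does not depend on $q$.

Put $D=c_2q/k$, and take any code with $\bar N\leqslant D$. By Markov's
inequality $\Prob(\tau>q/k)\leqslant c_2$. Therefore $\|S_\tau\|>1/(2kq)$ with
probability at least $c_2$. Lemma~\ref{lem:red} gives $r\gtrsim q^{-2}$, and so
$R\gtrsim D^{-3}$.
\end{proof}

\begin{corollary}
The conclusion of Theorem~\ref{th:rational} holds for every $n$ and every
binary source with rational $p_1\neq1/2$. In particular, it holds for the
source with probabilities $0.4$ and $0.6$ used as the example in \cite{Khodak}.
\end{corollary}

\begin{proof}
Let $p_1=a/b$ in lowest terms, and let $\beta=bH/\log_2n>0$. Then
$n^\beta=b^b/(a^a(b-a)^{b-a})$ is rational and is not an integer. If $\beta$
were rational, $n^\beta$ would be an algebraic integer, which is a
contradiction.
\end{proof}

\end{document}
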